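# Robust subspace tracking with arbitrary changes, arbitrary outlier values, and a constant outlier fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Vaswani studied the recursive separation of sparse vectors from vectors in a changing low-dimensional subspace. The strongest later guarantee, NORST, needs an initial subspace estimate, slow subspace change and large outliers. Its delay and outlier tolerance also degrade with the condition number. We remove all of these requirements, at nearly the same running time and with a delay independent of the target accuracy. We also pass the $O(1/r)$ limit on the outlier fraction for rank-$r$ data. In particular, a random $n\times n$ matrix of rank up to $c\sqrt{n/\log n}$ can be recovered in polynomial time after an adversary corrupts a constant fraction of every row and column. Under a conjecture of Mao and Wein, this rank bound is optimal up to logarithmic factors.

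## 1. The problem and previous results

We observe frames $M_t=L_t+S_t\in\mathbb R^n$ for $1\le t\le t_{\max}$, with $n\ge3$. Time is divided into segments $[t_j,t_{j+1})$, with $t_0=1$. On segment $j$ we have $L_t=P_ja_t$, where $P_j$ has $r_j\le r$ orthonormal columns. Put $\Pi_j=P_jP_j^\top$. The support $T_t$ of $S_t$ has at most $s$ elements, where $s\ge1$.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{2,\infty}$ for the largest row norm, and $I_T$ for the columns of the identity indexed by $T$. The *denseness coefficient* of an orthogonal projector is
$$\kappa_k(\Pi)=\max_{|T|\le k}\|\Pi I_T\|.$$
The projector is *$\mu$-incoherent* if $\Pi_{ii}\le\mu r/n$ for all $i$. This implies $\kappa_k^2\le k\mu r/n$. Denseness is much weaker: for a random low-dimensional subspace, $\kappa_k$ remains small when $k$ is a small constant times $n$.

**Qiu and Vaswani [1, Theorem 4.1].** The $a_t$ are independent, with entries bounded by $\gamma_*$ and covariance eigenvalues in $[\lambda^-,\lambda^+]$. Let $f=\lambda^+/\lambda^-$. The theorem assumes:

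- $\kappa_{2s}\le0.3$ for the old subspace and $\kappa_{2s}\le0.15$ for the new directions;
- an accurate initial subspace and known change times;
- slow change and a lower bound on outlier magnitudes;
- clustered eigenvalues;
- denseness of certain matrices produced by the algorithm itself.

It gives exact support recovery, small reconstruction error, and subspace error $r\zeta$. The delay is at least of order $(r\gamma_*^2/\lambda^-)^2\zeta^{-2}\log n$.

**NORST.** The assumptions on the algorithm's own iterates were removed in later work [2, 3]. The strongest guarantee I know for this model is that of Narayanamurthy and Vaswani [4]; see [5] for an extension to drifting subspaces. It assumes $\mu$-incoherent subspaces and independent bounded coefficients with a fixed covariance, independent of the supports. It also requires:

- $s\le cn/(\mu r)$, with each coordinate corrupted in at most a $c/f^2$ fraction of each window;
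- an initial estimate with error at most $1/4$;
- $\Delta:=\max_j\|\Pi_j-\Pi_{j-1}\|\le0.8$;
- outlier magnitudes at least $C\sqrt{r\lambda^+}(\Delta+2\varepsilon)$, apart from very small outliers that can be treated as noise.

It reaches accuracy $\varepsilon$ after a delay of $O(f^2r\log n\log(1/\varepsilon))$.

**Batch robust PCA.** For deterministic supports, the standard guarantees allow a fraction $c/(\mu r)$ of each row and column [6, 7]. A constant fraction is known when the support is uniformly random [8, 9].

## 2. New results

Split time into consecutive blocks of $m$ frames. Call a block *pure* if it lies in one segment. We assume that every segment has length at least $3m$, and that in each pure block:

- each coordinate is corrupted in at most $bm$ frames;
- $a_t=\Lambda^{1/2}z_t$ with independent $z_t$, where $\lambda^-I\preceq\Lambda\preceq\lambda^+I$. The matrix $\Lambda$ is deterministic, unknown, and may depend on the block.

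We use one of two coefficient models.

- **(B) Bounded.** $I\preceq\mathbb Ez_tz_t^\top\preceq gI$ and $\|z_t\|^2\le\nu r$, with $\nu\ge1$. The supports are independent of the coefficients. The outlier values are arbitrary.
- **(G) Subgaussian.** $\mathbb Ez_tz_t^\top=I$, and $z_t$ has subgaussian norm at most $\psi$. An adversary who sees all the data may choose both supports and values. Here put $g=\nu=1$.

Constants $c,C>0$ depend only on $\psi$.

Call a projector $\Pi$ on $\mathbb R^n$ **$K$-flat** if
$$\tfrac Kn\|y\|^4-\|\Pi y\|_4^4$$
is a sum of squares of polynomials in $y$. This is the certificate of Barak et al. [10]. A uniformly random subspace of dimension at most $c\sqrt{n/\log n}$ is $C$-flat with high probability (Lemma 9).

Let $\Pi_{-1}$ be any known projector of rank at most $r$ with $\kappa_{2s}(\Pi_{-1})\le0.35$. **The choice $\Pi_{-1}=0$ is allowed.** Fix $\varepsilon\in(0,0.01]$ and $\delta\in(0,1)$, and put $\ell=\log(nt_{\max}/\delta)$. For $t$ in segment $j$, define
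$$\xi_t=5\varepsilon\|L_t\|+4\|(I-\Pi_{j-1})L_t\|\,\mathbf 1\{t<t_j+3m\}.$$

**Theorem 1 (tracking).** Let $b\le c/g$. Let $m\ge C\nu r\ell$ under (B), or $m\ge C(r+\ell)$ under (G). Assume one of the following.

- **(a)** Either model holds, every $\Pi_j$ is $\mu$-incoherent, and $s\le cn/(\mu r)$.
- **(b)** Model (G) holds, every $\Pi_j$ is $K$-flat, and $s\le cn/K$.
- **(c)** Model (G) holds, each $z_t$ has independent mean-zero entries, $m\ge C(r+\ell)^2\ell$, and $\kappa_{2s}(\Pi_j)\le0.35$ for all $j$.
- **(d)** Either model holds and $\kappa_{2s}(\Pi_j)\le0.35$ for all $j$. For a known $\omega$, all $\xi_t$ are at most $\omega$ and all nonzero outliers exceed $2\omega$ in magnitude.

Then there is a causal polynomial-time algorithm whose outputs satisfy, with probability at least $1-\delta$,
$$\|\hat L_t-L_t\|=\|\hat S_t-S_t\|\le\xi_t\quad\text{for all }t,$$
$$\|\hat\Pi_t-\Pi_j\|\le\varepsilon\quad\text{for all }j\text{ and }t_j+3m\le t<t_{j+1}.$$
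The algorithm uses the numerical bounds in the hypotheses, but not the change times or the ranks $r_j$. In case (a), it uses $\tilde O(nm)$ amortized time per frame and $\tilde O(nm)$ memory.

Here $\tilde O$ hides polylogarithmic factors in the parameters, including $f$, $1/\varepsilon$ and $1/\delta$. If the outliers at time $t$ exceed twice a known bound on $\xi_t$, thresholding $\hat S_t$ at that bound recovers $T_t$ exactly.

The table takes $\delta=t_{\max}n^{-10}$, matching the failure probability in [4]. The coefficient model of [4, Theorem 2.1] is contained in (B) with $g=1$ and $\nu=O(1)$.

| Result | Outliers per frame | Fraction per coordinate | Order of delay | Initial estimate, slow change, large outliers |
|---|---|---|---|---|
| NORST | $cn/(\mu r)$ | $c/f^2$ | $f^2r\log n\log(1/\varepsilon)$ | required |
| (a), same coefficients | $cn/(\mu r)$ | $c$ | $r\log n$ | not required |
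| (b), $K=O(1)$ | $cn$ | $c$ | $r+\log n$ | not required |
| (c) | any $s$ with $\kappa_{2s}\le0.35$ | $c$ | $(r+\log n)^2\log n$ | not required |

An arbitrary new $r$-dimensional subspace cannot be determined from fewer than $r$ frames. So under (G), the delay in (a) and (b) is optimal up to a constant when $r\ge\ell$.

Case (d) treats the regime of [1] with its original denseness constants, since $\sqrt{0.3^2+0.15^2}<0.35$. The coefficients of [1] satisfy (B) with $\Lambda=\lambda^-I$, $g=f$ and $\nu=\gamma_*^2/\lambda^-$. The clustering assumption disappears, and the delay falls from order $(\nu r/\zeta)^2\log n$ to order $\nu r\ell$. The bound on $b$ replaces the assumptions on iterates. Some such condition is necessary: a coordinate corrupted throughout a segment reveals nothing about its row of $P_j$.

### The batch theorems

Theorem 1 rests on two results with deterministic hypotheses. Let $M=L+S+N\in\mathbb R^{n\times m}$, where $N$ is arbitrary noise. Let $\Pi$ and $\Psi$ project onto the column and row spaces of $L$. Let $\Omega$ be the support of $S$, and let $\Omega_i$ be the set of corrupted positions in row $i$.

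**Theorem 2 (one-sided incoherence).** Suppose each column of $S$ has at most $s$ nonzeros, and
$$s\max_i\Pi_{ii}\le10^{-7},\qquad \max_i\|\Psi I_{\Omega_i}\|\le10^{-2}.$$
Suppose we are given $s$, a bound $\tau_0\ge\|L+N\|_{2,\infty}$, and a positive $\eta\ge\max\{\|N\|_{2,\infty},\|N\|/\sqrt s\}$. Then a randomized algorithm returns, with probability at least $1-\delta$, a matrix with
$$\|\hat L-L\|_{2,\infty}\le21\eta.$$
It takes $O(\log(2+\tau_0/\eta))$ rounds, each using $\tilde O(nm\min(n,m))$ time and $\tilde O(nm)$ memory.

If the row space is $\mu$-incoherent and $|\Omega_i|\le10^{-4}m/(\mu r)$, the second hypothesis holds. Thus Theorem 2 contains the standard deterministic guarantee, up to constants.

**Theorem 3 (constant fraction).** Suppose $\Pi$ is $K$-flat. Suppose $S$ has at most $s\le c_0n/K$ nonzeros per column, where $c_0=0.08^8/2$, and at most $k$ per row, where $\kappa_{2k}(\Psi)\le0.35$. Given $s,k,K$, a deterministic algorithm returns, after $h$ polynomial-time iterations, a matrix with
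$$\|\hat L-L\|_F\le0.9^h\|L\|_F+32\|N\|_F.$$

**Corollary 4.** Let $m\le n$ and $1\le r\le c\min\{m,\sqrt{n/\log n}\}$. Let $L$ have rank $r$, uniformly distributed column and row spaces, and arbitrary nonzero singular values. With probability at least $1-n^{-10}-4e^{-cm}$, the conclusion of Theorem 3 holds simultaneously for all $N$ and **all** $S$ with at most $cn$ nonzeros per column and $cm$ per row.

To my knowledge, this is the first polynomial-time guarantee of this kind with an adversarial outlier fraction independent of the rank.

We count real arithmetic operations. We treat singular value decompositions and bounded semidefinite programs of polynomial size as standard primitives.

## 3. Constant fraction: proof of Theorem 3

We alternate a sparse step and a low-rank step, as in [7]. The new ingredient is the low-rank step. It regresses the data on itself over a convex set of matrices that nearly annihilate sparse vectors. Relaxing projectors to matrices $0\preceq B\preceq I$ is a familiar device; see, for example, [11].

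**Lemma 5.** Let $\mathcal K$ be a compact convex set of symmetric matrices $0\preceq B\preceq I$ that contains $\Pi$. Let $Y=L+F$, and let $X$ be the point of $\mathcal KY=\{BY:B\in\mathcal K\}$ nearest to $Y$ in Frobenius norm. Then
$$\|X-L\|_F\le\|F\Psi\|_F+\tfrac54\max_{B\in\mathcal K}\|B^{1/2}F\|_F.$$

*Proof.* Write $X=BY$ and $D=X-L$. Put
$$d=\|D\|_F,\quad y=\|F\Psi\|_F,\quad x=\max_{B'\in\mathcal K}\|B'^{1/2}F\|_F,\quad u=\|\Pi F\|_F\le x.$$
The point $\Pi Y=L+\Pi F$ lies in the convex set $\mathcal KY$. The nearest-point property therefore gives $\langle F-D,\Pi F-D\rangle\le0$. Hence
$$d^2\le\langle F,D\rangle+ud-u^2.$$
Since $L(I-\Psi)=0$, we have $D(I-\Psi)=BF(I-\Psi)$. Consequently,
$$\langle F,D\rangle=\langle F\Psi,D\rangle+\|B^{1/2}F(I-\Psi)\|_F^2\le yd+x^2.$$
If $d\le x$, we are done. Otherwise, using $(u-x/2)^2\ge0$,
$$x^2-u^2\le x(\tfrac54x-u)\le d(\tfrac54x-u).$$
Combining the three displays gives $d^2\le(y+\frac54x)d$. ∎

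The singular values of $L$ do not appear in this lemma. The row space appears only in the analysis, so only one side of $L$ needs an efficiently checkable certificate.

**Lemma 6.** There is a compact convex set $\mathcal K$ of matrices $0\preceq B\preceq I$, with a semidefinite description of polynomial size, that contains every $K$-flat projector. Every $B\in\mathcal K$ and every $k$-sparse $y$ satisfy
$$y^\top By\le(Kk/n)^{1/4}\|y\|^2.$$

*Proof.* For $x,y,w\in\mathbb R^n$, define
$$p_B(x,y,w)=2\|x\|^2+\|w\|_4^4+\tfrac Kn\|y\|^4-4\sum_iw_ix_i(By)_i.$$
Let $\mathcal K$ consist of the matrices $0\preceq B\preceq I$ for which $p_B$ is a sum of squares. The polynomial has degree four and is affine in $B$. So $\mathcal K$ is compact and convex, and a positive semidefinite Gram matrix for $p_B$ gives the required description.

If $\Pi$ is $K$-flat and $z=\Pi y$, then
$$p_\Pi=2\sum_i(x_i-w_iz_i)^2+\sum_i(w_i^2-z_i^2)^2+\Big(\tfrac Kn\|y\|^4-\|z\|_4^4\Big).$$
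Thus $\Pi\in\mathcal K$.

For $B\in\mathcal K$, substitute $w=By$ and $x_i=w_i^2$ into $p_B\ge0$. This gives $\|By\|_4^4\le(K/n)\|y\|^4$. For $k$-sparse $y$, Hölder's inequality now gives
$$y^\top By\le\|y\|_{4/3}\|By\|_4\le k^{1/4}(K/n)^{1/4}\|y\|^2.\qquad∎$$

**Proof of Theorem 3.** Take $\mathcal K$ from Lemma 6. Start with $X=0$ and repeat:

1. Let $\hat S$ be a best Frobenius approximation to $M-X$ with at most $s$ nonzeros per column and $k$ per row. Its support is a maximum-weight degree-constrained bipartite subgraph, with weights $(M-X)_{it}^2$. It can be found by minimum-cost flow.
2. Put $Y=M-\hat S$. Replace $X$ by the point of $\mathcal KY$ nearest to $Y$.

Let $e=\|X-L\|_F$ before an iteration, and put $E=S-\hat S$. Since $S$ is feasible in step 1,
$$\|E\|_F\le2\|M-X-S\|_F\le2(e+\|N\|_F).$$
Rows of $E$ are $2k$-sparse, so $\|E\Psi\|_F\le0.35\|E\|_F$. Columns of $E$ are $2s$-sparse, so every $B\in\mathcal K$ satisfies
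$$\|B^{1/2}E\|_F\le(2sK/n)^{1/8}\|E\|_F\le0.08\|E\|_F.$$
Lemma 5 with $F=E+N$ bounds the new error by
$$0.45\|E\|_F+2.25\|N\|_F\le0.9e+3.15\|N\|_F.$$
Iterating proves the theorem. ∎

An error of at most $\gamma$ in each nearest-point computation adds at most $10\gamma$ to the final bound.

## 4. The fast algorithm: proof of Theorem 2

Theorem 2 controls the row space only on the true supports $\Omega_i$. A set of estimated outliers could carry an entire direction of the row space even if it is small. We therefore constrain the estimated outliers spectrally.

The next lemma is a weighted version of the filtering method from robust statistics [12]. It uses sketched matrix powers as in [13]. Fix $\theta=0.02^2$.

**Lemma 7.** Let $V\in\mathbb R^{m\times d}$ have orthonormal columns and rows $v_t^\top$, and let $\gamma_t\ge0$ be given costs. Suppose an unknown set $O$ satisfies $\sum_{t\in O}v_tv_t^\top\preceq\theta I$. In time $\tilde O(md)$, with failure probability at most $\delta$, one can find $w\in[0,1]^m$ such that
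$$\sum_tw_tv_tv_t^\top\preceq64\theta I,\qquad \sum_t(1-w_t)\gamma_t\le2\sum_{t\notin O}\gamma_t.$$

*Proof.* Set $w_t=0$ permanently if $\gamma_t=0$. Otherwise start with $w_t=1$. Let $p$ be the least odd integer at least $\max(3,\log_2d)$.

*One pass.* Put $A=\sum_tw_tv_tv_t^\top$, and stop if $A=0$. Define
$$q_t=\frac{\|A^{(p-1)/2}v_t\|^2}{\operatorname{tr}A^{p-1}}.$$
Then $\sum_tq_t=1$ and $\sum_{t\in O}q_t\le\theta$.

By the Johnson–Lindenstrauss lemma, a fresh Gaussian sketch $J$ with logarithmically many rows preserves all $m$ numerators within a factor $\sqrt2$, with the required probability. Normalizing gives estimates $\tilde q_t\in[q_t/2,2q_t]$. Computing $JA^{(p-1)/2}V^\top$ from the factorization $A=V^\top\operatorname{diag}(w)V$ takes time $\tilde O(md)$.

For $x\ge0$, put
$$w_t(x)=w_te^{-x\tilde q_t/\gamma_t},\qquad\phi(x)=\sum_tw_t(x)\tilde q_t,$$
where zero weights stay zero. If $\phi(0)\le8\theta$, choose $x=0$. Otherwise choose $x$ with $4\theta\le\phi(x)\le8\theta$. Replace $w$ by $w(x)$.

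To find $x$, list the $O(m/\theta)$ points where some nonconstant exponential factor equals a multiple of $\theta$. Between consecutive points, $\phi$ falls by at most $2\theta$. At the last point it is at most $2\theta$. Sorting and binary search therefore suffice.

*The cost bound.* The derivative of $(1-w_t(x))\gamma_t$ is $w_t(x)\tilde q_t$. While the weights decrease, these derivatives sum to at least $4\theta$, and the indices in $O$ contribute at most $2\theta$. Hence the inequality
$$\sum_{t\in O}(1-w_t)\gamma_t\le\sum_{t\notin O}(1-w_t)\gamma_t,$$
which holds initially, is preserved. This proves the cost bound.

*The spectral bound.* Let $A'\preceq A$ be the matrix after a pass, with orthonormal eigenvectors $e_i$ and eigenvalues $\lambda_i$. Jensen's inequality gives
$$e_i^\top A^{p-1}e_i\ge(e_i^\top Ae_i)^{p-1}\ge\lambda_i^{p-1}.$$
Also $\sum_tw_t(x)q_t\le16\theta$. Write $\|A\|_p=(\operatorname{tr}A^p)^{1/p}$. By Hölder's inequality and $d^{1/p}\le2$,
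$$\|A'\|_p^p\le\operatorname{tr}(A'A^{p-1})\le16\theta\operatorname{tr}A^{p-1}\le32\theta\|A\|_p^{p-1}.$$
Thus a pass takes $\rho=\|A\|_p/(32\theta)$ to at most $\rho^{1-1/p}$. Initially $\rho\le1/(16\theta)$. After $O(p)$ passes, $\rho\le2$, and so $\|A\|\le64\theta$. ∎

We also use Young's theorem [14, Theorem 1]. Given a feasible system $x\ge0$, $Ax\ge a$, $Bx\le b$ with nonnegative coefficients, it finds $x\ge0$ with $Ax\ge a$ and $Bx\le2b$. The time is the number of nonzero coefficients times a logarithmic factor.

**Proof of Theorem 2.** We maintain $X$ and $\tau$ such that
$$D:=X-L-N\quad\text{satisfies}\quad\|D\|_{2,\infty}\le\tau.$$
Start with $X=0$ and $\tau=\tau_0$. We show how to halve $\tau$ whenever $\tau\ge20\eta$. Once $\tau<20\eta$, the output $\hat L=X$ has error at most $21\eta$.

Put $R=M-X=S-D$. Then $\sum_{t\notin\Omega_i}R_{it}^2\le\tau^2$ for each $i$.

*Step 1: a spectrally accurate matrix.* Consider the system
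$$u_{it},\bar u_{it}\ge0,\qquad u_{it}+\bar u_{it}\ge1,\qquad\sum_iu_{it}\le s,\qquad\sum_t\bar u_{it}R_{it}^2\le\tau^2.$$
The indicators of $\Omega$ and its complement are feasible. Apply Young's algorithm and put $\Gamma=\{(i,t):u_{it}\ge1/2\}$. Then $\Gamma$ has at most $4s$ entries per column, and each row of $R$ has norm at most $2\tau$ outside $\Gamma$.

Let $Y$ equal $X$ on $\Gamma$ and $M$ elsewhere. The matrix $E=Y-L-N$ is supported on $\Gamma\cup\Omega$, and its rows have norm at most $3\tau$. Cauchy–Schwarz in each column gives
$$\|x^\top E\|^2\le5s\sum_{i,t}x_i^2E_{it}^2\le45s\tau^2\|x\|^2.$$
Since $\|N\|\le\sqrt s\,\tau/20$, we obtain
$$\|Y-L\|\le\sigma:=7\sqrt s\,\tau.$$

*Step 2: the visible part of the row space.* Let $V$ contain the right singular vectors of $Y$ with singular values above $100\sigma$. Let $U,\Sigma$ be the corresponding left vectors and values. Then
$$(I-\Psi)V=(I-\Psi)(Y-L)^\top U\Sigma^{-1}$$
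has norm at most $0.01$. Hence
$$\|I_{\Omega_i}^\top V\|\le0.02\quad\text{for every }i.\tag{1}$$
Also $\|L(I-VV^\top)\|\le101\sigma$. Since $L=\Pi L$,
$$\|L(I-VV^\top)\|_{2,\infty}\le101\sigma\max_i\sqrt{\Pi_{ii}}\le707\sqrt{10^{-7}}\,\tau\le0.23\tau.\tag{2}$$
If $V$ is empty, (2) shows that $X^+=0$ completes the round.

*Step 3: filter each row.* By (1), Lemma 7 applies to row $i$ with $O=\Omega_i$ and $\gamma_t=R_{it}^2$. Call the resulting weights $w_{it}$, and put
$$W_{it}=X_{it}+(1-w_{it})R_{it},\qquad F=W-L-N.$$
The cost bound shows that each row $F_i$ has norm at most $(1+\sqrt2)\tau\le2.5\tau$. Outside $\Omega$ we have $F_{it}=w_{it}D_{it}$. The spectral bound gives $\|\operatorname{diag}(w_i)V\|\le8\sqrt\theta=0.16$. Splitting $F_i$ into its parts on and off $\Omega_i$ yields
$$\|F_iV\|\le0.02\cdot2.5\tau+0.16\tau=0.21\tau.\tag{3}$$

*Step 4: project.* Put $X^+=WVV^\top$. Then
$$X^+-L-N=FVV^\top-L(I-VV^\top)-N(I-VV^\top).$$
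By (2) and (3), its rows have norm at most $(0.21+0.23+0.05)\tau<\tau/2$.

A round consists of one linear system of inequalities with $O(nm)$ nonzero coefficients, one singular value decomposition, and $n$ calls to Lemma 7. This gives the stated time and memory. Dividing the failure probability among the calls costs only logarithmic factors. ∎

## 5. Random row spaces

We use two standard results.

**Matrix Chernoff** [15, Theorem 1.1]. Let $H$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $R$.

- If $\mathbb EH\succeq aI$, then $\Pr(\lambda_{\min}(H)\le a/2)\le de^{-a/(8R)}$.
- If $u\ge6\|\mathbb EH\|$, then $\Pr(\|H\|\ge u)\le d\,2^{-u/R}$.

**Subgaussian matrices** [16, Theorem 5.39]. Let a $k\times d$ matrix $Z$ have independent rows satisfying (G). With probability at least $1-2e^{-cu^2}$,
$$\big|\|Zv\|-\sqrt k\big|\le C\sqrt d+u\quad\text{for all unit vectors }v.\tag{4}$$

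In this section, $Z\in\mathbb R^{m\times d}$ has rows $z_t^\top$, with $d\le r$, and $\Psi$ projects onto its column space.

**Lemma 8.** Let $b\le c/g$.

1. Under (B), if $m\ge C\nu r\ell$, then with probability at least $1-e^{-\ell}$ we have $Z^\top Z\succeq\frac m2I$ and $\max_i\|\Psi I_{\Omega_i}\|\le0.01$.
2. Under (G), if $m\ge Cr$, then with probability at least $1-4e^{-cm}$ we have $\frac m2I\preceq Z^\top Z\preceq2mI$ and $\kappa_{2bm}(\Psi)\le0.01$.

*Proof.* If $Z^\top Z\succeq\frac m2I$, then every set $O$ satisfies
$$\|\Psi I_O\|^2\le\tfrac2m\|I_O^\top Z\|^2.\tag{5}$$

Under (B), condition on the supports. Apply the lower Chernoff bound to $Z^\top Z$. Apply the upper bound to each $\sum_{t\in\Omega_i}z_tz_t^\top$, with $u=10^{-4}m/2\ge6gbm$. The total failure probability is at most
$$re^{-m/(8\nu r)}+nr\,2^{-u/(\nu r)}\le e^{-\ell}.$$
Now use (5).

Under (G), apply (4) with $u=10^{-3}\sqrt m$ to $Z$ and to every submatrix of at most $2b_0m$ rows. Here $b_0\ge b$ is a small constant. There are at most $(e/(2b_0))^{2b_0m}$ such submatrices. For small $b_0$ and large $C$, the total failure probability is at most $4e^{-cm}$. Outside this event, the bounds on $Z^\top Z$ hold and every such submatrix has norm at most $0.01\sqrt{m/2}$. Again use (5). ∎

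The next fact is known in sharper form [10]. We include a short proof of the version needed here.

**Lemma 9.** Suppose (G) holds and the entries of $Z$ are independent with mean zero. For any $\ell\ge\max(1,\log m)$ with $m\ge C(d+\ell)^2\ell$, the projector $\Psi$ on $\mathbb R^m$ is $C$-flat with probability at least $1-e^{-\ell}$.

*Proof.* Let $h_t=\operatorname{vec}(z_tz_t^\top-I)$. For symmetric $Q$,
$$\operatorname{Var}(z_t^\top Qz_t)=\sum_iQ_{ii}^2(\mathbb Ez_{t,i}^4-1)+2\sum_{i\ne j}Q_{ij}^2\le C\|Q\|_F^2.$$
Thus $\mathbb Eh_th_t^\top\preceq CI$.

By (4), except with probability $e^{-\ell}/2$, we have $Z^\top Z\succeq\frac m2I$ and $\|z_t\|^2\le C(d+\ell)$ for all $t$. Apply matrix Chernoff to the matrices
$$h_th_t^\top\mathbf 1\{\|z_t\|^2\le C(d+\ell)\}.$$
They have dimension $d^2$ and norm $O((d+\ell)^2)$. Except with a further probability $e^{-\ell}/2$, we obtain $\sum_th_th_t^\top\preceq CmI$.

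Write $p\le_{\rm sos}q$ when $q-p$ is a sum of squares. Then
$$\|Zv\|_4^4=\sum_t\big(\langle h_t,v\otimes v\rangle+\|v\|^2\big)^2
\le_{\rm sos}2\sum_t\langle h_t,v\otimes v\rangle^2+2m\|v\|^4
\le_{\rm sos}Cm\|v\|^4.$$
Substitute $v=(Z^\top Z)^{-1}Z^\top y$, so that $Zv=\Psi y$ and $\|v\|^2\le_{\rm sos}\frac2m\|y\|^2$. Multiplying the difference by $\frac2m\|y\|^2+\|v\|^2$ gives $\|v\|^4\le_{\rm sos}\frac4{m^2}\|y\|^4$. Hence $\|\Psi y\|_4^4\le_{\rm sos}\frac{4C}m\|y\|^4$. ∎

**Proof of Corollary 4.** A uniform subspace is distributed as the column space of a Gaussian matrix. Apply Lemma 9 to the column space, with $n$ rows and $\ell=10\log n$. Its size condition holds when $c$ is small enough. Apply Lemma 8(2) to the row space. Neither event involves $S$ or $N$, and together they imply the hypotheses of Theorem 3. ∎

## 6. Tracking: proof of Theorem 1

In all four cases, $\kappa_{2s}(\Pi_j)\le0.35$. In (a) this follows from incoherence, and in (b) from Lemma 6.

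### Decoding a frame

Let $Q$ be a projector with $\kappa_{2s}(Q)\le0.36$. Let $H_s$ keep the $s$ entries of largest magnitude. Starting from $x=0$, run hard-thresholding regression (compare [17]):
$$x^+=Q\big(M_t-H_s(M_t-x)\big).$$
The vector $e=S_t-H_s(M_t-x)$ is $2s$-sparse. The best-approximation property of $H_s$ gives $\|e\|\le2\|x-L_t\|$. Since $x^+-L_t=Qe-(I-Q)L_t$,
$$\|x^+-L_t\|\le0.72\|x-L_t\|+\|(I-Q)L_t\|.$$
After $O(\log(1/\varepsilon))$ iterations, output $\hat L_t=x$ and $\hat S_t=M_t-x$. Then
$$\|\hat L_t-L_t\|\le\varepsilon\|L_t\|+4\|(I-Q)L_t\|.\tag{6}$$

### Decoding a pure block

On a pure block in segment $j$, the clean matrix is $L=P_j\Lambda^{1/2}Z^\top$. On the event of Lemma 8, its column and row projectors are $\Pi_j$ and $\Psi$, and
$$\sigma_{r_j}(L)\ge\sigma_0:=\sqrt{m\lambda^-/2},\qquad\|L\|_F\le\tau_0:=\sqrt{2m\nu r\lambda^+}.$$
We compute $\hat L$ with $\|\hat L-L\|_F\le\varepsilon\sigma_0/6$ as follows.

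**(a)** Apply Theorem 2 with $\eta=\varepsilon\sigma_0/(126\sqrt n)$.

**(b)** Apply Theorem 3 with $k=\lfloor bm\rfloor$.

**(c)** Apply Theorem 3 to the transposed block. Its column projector $\Psi$ is $C$-flat by Lemma 9, and each of its columns has at most $bm$ outliers. Its row projector satisfies $\kappa_{2s}(\Pi_j)\le0.35$.

**(d)** Suppose the supports $T_t$ are known; we verify this below. Use
$$\mathcal K=\{0\preceq B\preceq I:\ I_{T_t}^\top BI_{T_t}\preceq0.35^2I\text{ for every }t\text{ in the block}\},$$
which contains $\Pi_j$. Start from $X=0$. Let $Y$ equal $X$ on $\Omega$ and $M$ elsewhere, and replace $X$ by the point of $\mathcal KY$ nearest to $Y$. Here $Y-L$ is the restriction of $X-L$ to $\Omega$. By Lemmas 5 and 8, each iteration multiplies the error by at most $0.01+\frac54\cdot0.35<\frac12$.

In every case, $O(\log(n\nu rf/\varepsilon))$ rounds suffice.

Let $Q$ project onto the left singular vectors of $\hat L$ with singular values at least $\sigma_0/2$. By Weyl's inequality, $Q$ has rank $r_j$. Since $(I-\Pi_j)\hat L=(I-\Pi_j)(\hat L-L)$ and the two ranks agree,
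$$\|Q-\Pi_j\|=\|(I-\Pi_j)Q\|\le\frac{2\|\hat L-L\|}{\sigma_0}\le\frac\varepsilon3.\tag{7}$$

### The tracker

Start with $\hat\Pi=\Pi_{-1}$. Let $\hat\Pi_t$ be its value when frame $t$ arrives.

1. Decode frame $t$ using $\hat\Pi_t$. In case (d), also record the set $\{i:|(\hat S_t)_i|>\omega\}$ as its support.
2. At the end of each block, run the block decoder to obtain $Q$. If the decoder fails or exceeds its time bound, put $Q=0$.
3. If $Q$ is within $2\varepsilon/3$ of the previous block's output, set $\hat\Pi=Q$.

A union bound shows that Lemma 8, Lemma 9 where needed, and the sketches in Theorem 2 succeed on all pure blocks, except with probability at most $3t_{\max}e^{-\ell}\le\delta$. Work on this event. We need no guarantee on blocks that contain a change.

**Claim.** Let $t$ lie in segment $j$, and suppose (7) holds for every pure block ending before $t$. Then $\hat\Pi_t$ is within $\varepsilon$ of $\Pi_{j-1}$ or $\Pi_j$. It is within $\varepsilon$ of $\Pi_j$ if $t\ge t_j+3m$.

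If $t\ge t_j+3m$, the last two completed blocks lie in segment $j$. By (7), their outputs differ by at most $2\varepsilon/3$. The later output was therefore accepted, which proves the second assertion.

The same argument at the end of the preceding segment shows that $\hat\Pi_{t_j}$ is within $\varepsilon$ of $\Pi_{j-1}$. For $j=0$, this holds by initialization.

It remains to consider an update accepted during segment $j$. Since segments have length at least $3m$, the two compared blocks meet only segments $j-1$ and $j$, and at least one of them is pure. By (7) and the acceptance test, the accepted projector is within $\varepsilon/3+2\varepsilon/3$ of $\Pi_{j-1}$ or $\Pi_j$. This proves the claim.

The claim gives $\kappa_{2s}(\hat\Pi_t)\le0.36$. Then (6) gives $\|\hat L_t-L_t\|\le\xi_t$.

In cases (a)–(c), (7) holds on every pure block, so the proof is complete. In case (d), use induction on $t$. The bound $\|\hat S_t-S_t\|\le\xi_t\le\omega$ makes the recorded support equal to $T_t$. Thus (7) holds whenever a pure block ends, and the claim applies at the next time.

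The time and memory bounds in case (a) follow from Theorem 2, applied once per $m$ frames, with projectors stored by their bases. ∎

## 7. The rank barrier and the scope of the results

The rank bound in Corollary 4 matches a conjectured computational barrier. In the planted sparse vector problem, one observes
$$W=[v\ \ G]\,Q\in\mathbb R^{2n\times(r+1)}.$$
Here $G$ is Gaussian, $Q$ is an unknown orthogonal matrix, and $v$ has Bernoulli–Gaussian entries with density $\rho$. Fix a small constant $\rho>0$. For $\sqrt n\ll r\ll n$, where $\ll$ hides polylogarithmic factors, Mao and Wein [18] prove low-degree lower bounds and conjecture that no polynomial-time algorithm recovers $v$. This problem was used as a hard instance for adversarial sparse PCA in [19].

Split $W$, $G$ and $v$ into their upper and lower halves. Then
$$W_1W_2^\top=G_1G_2^\top+v_1v_2^\top.$$
The first term has rank $r$ and uniform row and column spaces. With high probability, the second is nonzero and has at most $2\rho n$ nonzeros in each row and column. Separating the two terms reveals $v_1$ up to scale. It then reveals $v=WW_1^\dagger v_1$ up to scale, because $W_1$ has full column rank. Under the conjecture, therefore, the exponent $1/2$ in Corollary 4 cannot be increased. None of our recovery theorems depends on this conjecture.

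The results have three limitations. The constants are small and have not been optimized. Theorem 3 and cases (b)–(d) use semidefinite programs, so they are polynomial-time but not fast. Finally, Theorem 1 treats the model of [1], which has no additional unstructured noise, whereas [4] permits a small amount. We proved stability to such noise for the batch theorems only.
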